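\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\DeclareMathOperator{\ch}{ch}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cmax}{C^*_{max}}

\begin{document}

\title[The strong Novikov conjecture and finite differences]{The strong Novikov conjecture in low degrees via finite differences}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of Hanke and Schick: for every discrete
group $\Gamma$, a class in $K_*(B\Gamma)$ that is detected by products of
rational cohomology classes of degree at most $2$ has an image of infinite
order in $K_*(\Cmax\Gamma)$.

The proof uses no manifolds, connections or index theorem. Their place is taken
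by a finite difference equation, which comes from the nilpotence of reduced
$K$-theory classes on a finite complex. The same equation gives a new proof of
the twisted $L^2$-index formula on which earlier arguments rely.
\end{abstract}

\maketitle

\section{Introduction}

All $K$-groups in this note are complex, and $K$-homology has compact supports.
For a discrete group $\Gamma$ with maximal group $C^*$-algebra $\Cmax\Gamma$, we
consider the assembly map
\[
   A\colon K_*(B\Gamma)\to K_*(\Cmax\Gamma)\, .
\]
The maximal version of the strong Novikov conjecture reads as follows.

\begin{conj}
Every element of the kernel of $A$ has finite order.
\end{conj}

Write $\ch\colon K_*(B\Gamma)\to H_*(B\Gamma;\Q)$ for the homological Chern
character, and $\Lambda^*(\Gamma)$ for the subring of $H^*(B\Gamma;\Q)$ generated
by $H^{\le 2}(B\Gamma;\Q)$. Our purpose is to give a simple proof of the
following result.

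\begin{thm}[Hanke--Schick \cite{HS}]\label{main}
Let $\Gamma$ be any discrete group and let $h\in K_*(B\Gamma)$. If
$\langle\gamma,\ch(h)\rangle\neq0$ for some $\gamma\in\Lambda^*(\Gamma)$, then
$A(h)$ is nonzero, and in fact has infinite order.
\end{thm}

As is well known, the homotopy invariance of the higher index of the signature
operator \cite{KM} turns this into a case of the classical Novikov conjecture,
first obtained by Connes--Gromov--Moscovici and by Mathai.

\begin{cor}[\cite{CGM}, \cite{Mat}]
The higher signatures of closed oriented manifolds over $B\Gamma$ that are
defined by classes in $\Lambda^*(\Gamma)$ are invariant under orientation
preserving homotopy equivalences over $B\Gamma$.
\end{cor}

The proof in \cite{HS} represents $h$ by a twisted Dirac operator on a spin
manifold. It constructs Hilbert module bundles of small curvature over holonomy
algebras, computes the traces of the resulting indices by the
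Mishchenko--Fomenko index theorem in the form of \cite{Sch}, and assembles the
bundles into a flat one by the infinite product construction of \cite{HS06}.
Hanke \cite{Han} recast this argument in terms of infinite $K$-area, and
Antonini, Buss, Engel and Siebenand \cite{ABES} extended it to certain smaller
completions of the group ring of a finitely presented group. (According to the
recent preprint \cite{OAI}, the theorem fails for the reduced completion.) In
all proofs known to us, the link to cohomology is an index formula obtained from
Chern--Weil theory with coefficients in a tracial $C^*$-algebra.

We show that no such formula is needed. A line bundle $L$ on $B\Gamma$ and a
class $h\in K_0(B\Gamma)$ determine real numbers $F(t)$, $t\in\R$, by pairing $h$
with twisted Mishchenko bundles and taking traces. Tensoring these bundles adds
their parameters, and each of them is unipotent in $K$-theory. It follows at once
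that $F$ satisfies a finite difference equation and that
$F(1)=\langle[L],h\rangle$. If $A(h)=0$, then $F$ vanishes for small $t>0$, and
the difference equation carries this vanishing to $t=1$.

The twisted bundles go back to Gromov \cite{Gro} and Mathai \cite{Mat}; see
\cite[Section 3]{AW} for a detailed account. Passing to the quotient of a product
algebra, as we do in Lemma~\ref{small}, is the idea of Hanke and Schick
\cite{HS06,HS}, although we use none of their results. The nilpotence argument
is the classical one from topological $K$-theory \cite[\S3.1]{AtK}.
Comultiplications of group algebras appear in this context in \cite{ABES}, and
the idempotence of the group trace, which corresponds to our tensor product rule
at parameter $0$, is central to \cite{AAS}. What we believe to be new is the
difference equation obtained by combining the last two ingredients, and its use
in place of index theory. In the last section we deduce the index formula from it.

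\section{Proof of the main theorem}

We begin with the description of $A$ that we use. For a finite CW complex $X$
and a unital $C^*$-algebra $D$, the Kasparov product gives a biadditive pairing
\[
   \langle-,-\rangle\colon K_0(C(X,D))\times K_*(X)\to K_*(D)\, ,
\]
natural in $X$ and $D$ and compatible with exterior products. (For nonseparable
$D$, take the direct limit over separable subalgebras.) For a complex vector
bundle $E\to X$ and $h\in K_0(X)$, one has
$\langle[E],h\rangle=\langle\ch(E),\ch(h)\rangle$. Each $h\in K_*(B\Gamma)$ comes
from a class, also denoted $h$, on a connected finite subcomplex
$X\subset B\Gamma$, and
\[
   A(h)=\langle[\nu|_X],h\rangle\, ,\qquad
   \nu=E\Gamma\times_\Gamma\Cmax\Gamma\, .
\]
This is the standard definition \cite{Kas}; see \cite{Land} for the comparison
with the description by Dirac operators used in \cite{HS}. Beyond this we need
only the half exactness and continuity of $K_0$ and the natural product
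$K_0(D)\times K_0(D')\to K_0(D\otimes D')$ for not necessarily unital algebras
\cite[Chapter 4]{HR}. All tensor products are minimal.

The hypothesis of Theorem~\ref{main} passes to nonzero multiples of $h$. So we
have to show that $A(h)=0$ forces $\ch(h)$ to annihilate $\Lambda^*(\Gamma)$.
We make two routine reductions.

First, we may assume that $h\in K_0(B\Gamma)$. Indeed, the even and odd parts of
$h$ can be treated separately. If $h$ is odd, replace $\Gamma$, $h$, $\gamma$ by
$\Gamma\times\Z$, $h\times[S^1]$, $\gamma\times\theta$, where $\theta$ generates
$H^1(S^1;\Z)$. The number $\langle\gamma,\ch(h)\rangle$ changes at most by a
sign. The bundle $\nu$ for $\Gamma\times\Z$ is the exterior product of those for
the factors, so $A(h\times[S^1])=A(h)\times A([S^1])=0$.

Second, we may assume that $\Gamma$ is finitely presented. For $\Gamma$ is the
direct limit of the groups $\pi_1(Z)$, where $Z$ runs through the connected finite
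subcomplexes of $B\Gamma$ containing $X$. By the universal property,
$\Cmax\Gamma$ is the direct limit of the algebras $\Cmax\pi_1(Z)$. By continuity
of $K_0$, the image of $h$ under $X\subset Z\to B\pi_1(Z)$ lies in the kernel of
assembly for some $Z$. This image maps to $h\in K_0(B\Gamma)$, and
$\Lambda^*(\Gamma)$ pulls back into $\Lambda^*(\pi_1(Z))$.

The heart of the matter is the following statement, whose proof does not use
finite presentability.

\begin{prop}\label{line}
If $h\in K_0(B\Gamma)$ and $A(h)=0$, then $\langle[L],h\rangle=0$ for every
complex line bundle $L\to B\Gamma$.
\end{prop}

Fix $h\in K_0(X)$ as above, for the moment without assuming $A(h)=0$. Also fix a
cover of $X$ by closed sets $X_1,\dots,X_N$, over each of which
$E\Gamma\to B\Gamma$ has a continuous section.

A \emph{cocycle} with values in a unital $C^*$-algebra $D$ is a family $w$ of norm
continuous maps $w_g\colon E\Gamma\to U(D)$, $g\in\Gamma$, such that
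\[
   w_{gg'}(y)=w_g(g'y)\,w_{g'}(y)\, .
\]
Dividing $E\Gamma\times D$ by the action $g(y,d)=(gy,w_g(y)d)$ gives a bundle of
free right $D$-modules of rank one over $B\Gamma$. Its restriction to $X$ defines
a class $[w]\in K_0(C(X,D))$, which is natural for unital $*$-homomorphisms. The
bundle is trivial over each $X_r$, since a section of $E\Gamma$ trivializes it.
For example, the cocycle $w_g(y)=g\in\Cmax\Gamma$ gives $\nu$. The product in
$K$-theory, followed by restriction to the diagonal of $X\times X$, gives a product
\[
   K_0(C(X,D))\times K_0(C(X,D'))\to K_0(C(X,D\otimes D'))
\]
for which $[w]\cdot[w']=[w\otimes w']$.

If $D$ is equipped with a tracial state $\tau$, we put
\[
   I(w)=\tau_*\langle[w],h\rangle\in\R\, .
\]
By naturality, this number does not change when a unital trace preserving
$*$-homomorphism is applied to $w$. Tensor products always carry the product trace.

\begin{lem}\label{nil}
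Let $w$ and $u$ be cocycles with values in $C^*$-algebras $D$ and $D'$ with
tracial states. Then
\[
   \sum_{j=0}^N(-1)^j\binom Nj\, I(w\otimes u^{\otimes j})=0\, .
\]
\end{lem}

\begin{proof}
The class $1-[u]$ restricts to zero on $X_r$. By half exactness it comes from
$K_0(J_r)$, where $J_r\subset C(X,D')$ is the ideal of functions vanishing on
$X_r$. Hence $(1-[u])^N$ lies in the image of the map on $K_0$ induced by the
pointwise tensor product
\[
   J_1\otimes\dots\otimes J_N\to C(X,D'^{\,\otimes N})\, .
\]
This $*$-homomorphism is zero, because the $X_r$ cover $X$. Therefore
\[
   [w]\cdot(1-[u])^N=0\, .
\]
Expand the left side into $2^N$ terms, pair with $h$, and take the trace. A term
with $u$ in exactly $j$ of the $N$ places is, up to the sign $(-1)^j$, the image
of $[w\otimes u^{\otimes j}]$ under a unital trace preserving embedding
$D\otimes D'^{\,\otimes j}\to D\otimes D'^{\,\otimes N}$. It thus contributes
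$(-1)^jI(w\otimes u^{\otimes j})$.
\end{proof}

Now let $L\to B\Gamma$ be a line bundle, with some hermitian metric. Its pullback
to the contractible space $E\Gamma$ is trivial, so $L$ is given by a cocycle
$\ell$ with values in $\C$. As $E\Gamma$ is simply connected, we can write
$\ell_g=e^{2\pi if_g}$ with continuous functions $f_g\colon E\Gamma\to\R$ and
$f_1=0$. The expression
\begin{equation}\label{sigma}
   \sigma(g,g')=f_g(g'y)+f_{g'}(y)-f_{gg'}(y)
\end{equation}
is an integer by the cocycle identity, and hence is independent of $y$.

For $t\in\R$, let $D_t$ be the twisted group $C^*$-algebra, that is, the universal
$C^*$-algebra generated by unitaries $v_t(g)$, $g\in\Gamma$, with
\begin{equation}\label{rel}
   v_t(g)\,v_t(g')=e^{-2\pi it\sigma(g,g')}\,v_t(gg')\, .
\end{equation}
The generators span a dense $*$-subalgebra, and $v_t(1)=1$. Fix $y_0\in E\Gamma$.
By \eqref{sigma}, the operators
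$\delta_k\mapsto e^{-2\pi itf_g(ky_0)}\delta_{gk}$ on $l^2(\Gamma)$ satisfy
\eqref{rel}. The vector $\delta_1$ therefore defines a state $\tau_t$ on $D_t$ with
\[
   \tau_t(v_t(g))=0\quad\text{for } g\neq1\, .
\]
This state is a trace: $\tau_t(v_t(g)v_t(g'))$ and $\tau_t(v_t(g')v_t(g))$ both
vanish unless $g'=g^{-1}$, and in that case the two unitaries commute.

By \eqref{sigma} and \eqref{rel}, the formula
\[
   w^t_g(y)=e^{2\pi itf_g(y)}\,v_t(g)
\]
defines a cocycle $w^t$ with values in $D_t$. We set $F(t)=I(w^t)$.

\begin{lem}\label{diff}
For all $s,t\in\R$ and $m\in\Z$,
\[
   \sum_{j=0}^N(-1)^j\binom Nj\,F(t+js)=0
   \qquad\text{and}\qquad
   F(m)=\langle[L^{\otimes m}],h\rangle\, .
\]
\end{lem}

\begin{proof}
The unitaries $v_t(g)\otimes v_s(g)^{\otimes j}$ satisfy \eqref{rel} with the
parameter $t+js$, and they have trace zero for $g\neq1$. So they define a unital
trace preserving $*$-homomorphism $D_{t+js}\to D_t\otimes D_s^{\otimes j}$. It
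sends $w^{t+js}$ to $w^t\otimes(w^s)^{\otimes j}$, whence
\begin{equation}\label{add}
   I\big(w^t\otimes(w^s)^{\otimes j}\big)=F(t+js)\qquad(j\ge0)\, .
\end{equation}
The first assertion is now Lemma~\ref{nil} for $w=w^t$ and $u=w^s$.

Since $\sigma$ is integer valued, $D_m=D_0$ with the same generators and trace,
and $w^m=\ell^m\otimes w^0$. By \eqref{add} we get
$I(\ell^m\otimes(w^0)^{\otimes j})=F(m)$ for every $j\ge1$. As
$\sum_{j=1}^N(-1)^j\binom Nj=-1$, Lemma~\ref{nil} for $w=\ell^m$ and $u=w^0$
says that $F(m)=I(\ell^m)=\langle[L^{\otimes m}],h\rangle$.
\end{proof}

\begin{lem}\label{small}
If $A(h)=0$, there is $\varepsilon>0$ such that $F(t)=0$ for $0<t<\varepsilon$.
\end{lem}

\begin{proof}
Let $P=\prod_{0<t\le1}D_t$ be the $C^*$-algebra of bounded families, and let
$J\subset P$ be the ideal of families whose norm tends to $0$ as $t\to0$. We use
the estimate $|e^{2\pi ita}-e^{2\pi itb}|\le2\pi t\,|a-b|$ twice. It shows that
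$w_g(y)=(w^t_g(y))_t$ is norm continuous in $y$, so that $w$ is a cocycle with
values in $P$. It also shows that $w_g(y)$ is congruent to $(v_t(g))_t$ modulo $J$.

The image of $w_g(y)$ in $P/J$ is therefore independent of $y$. By the cocycle
identity, it is a group homomorphism in the variable $g$, and so it extends to a
unital $*$-homomorphism $\psi\colon\Cmax\Gamma\to P/J$. By naturality, the image of
\[
   x=\langle[w],h\rangle\in K_0(P)
\]
in $K_0(P/J)$ is $\psi_*A(h)=0$. Hence $x$ comes from $K_0(J)$.

Now $J$ is the closure of the increasing union, as $\varepsilon\to0$, of the ideals
\[
   J(\varepsilon)=\{d\in P: d_t=0\text{ for all }t<\varepsilon\}\, .
\]
By continuity of $K_0$, the class $x$ comes from some $K_0(J(\varepsilon))$ with
$\varepsilon<1$. For $0<t<\varepsilon$, its image $\langle[w^t],h\rangle$ in
$K_0(D_t)$ is then zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{line}]
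Take $\varepsilon$ from Lemma~\ref{small} and an integer $n>N/\varepsilon$. Then
$F(k/n)=0$ for $k=1,\dots,N$. The difference equation of Lemma~\ref{diff}, with
$s=1/n$, expresses each $F(k/n)$ as a linear combination of the $N$ preceding
values. By induction, $F(k/n)=0$ for all $k\ge1$. In particular,
$\langle[L],h\rangle=F(1)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By our reductions, $\Gamma$ is finitely presented, $h\in K_0(B\Gamma)$ and
$A(h)=0$. A product of two classes of degree $1$ has degree $2$. Moreover
$H_2(B\Gamma;\Z)$ is finitely generated, so every class in $H^2(B\Gamma;\Q)$ has a
nonzero multiple that is integral. The even part of $\Lambda^*(\Gamma)$ is
therefore spanned over $\Q$ by the products $c_1\cup\dots\cup c_k$ with $k\ge0$
and $c_1,\dots,c_k\in H^2(B\Gamma;\Z)$.

For integers $m_1,\dots,m_k$, apply Proposition~\ref{line} to the line bundle
with first Chern class $m_1c_1+\dots+m_kc_k$. This gives
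\[
   \langle\exp(m_1c_1+\dots+m_kc_k),\ch(h)\rangle=0\, .
\]
The left side is a polynomial in $m_1,\dots,m_k$ that vanishes on $\Z^k$. Hence its
coefficient of $m_1\cdots m_k$, which is
$\langle c_1\cup\dots\cup c_k,\ch(h)\rangle$, is zero. Classes of odd degree pair
trivially with $\ch(h)$, so $\ch(h)$ annihilates $\Lambda^*(\Gamma)$.
\end{proof}

\section{The twisted $L^2$-index formula revisited}

The proof above never computes $F$ at a non-integer. The difference equation
does determine these values, however, and so it yields the formula that
\cite{Mat} and \cite{HS} obtain from index theory. We keep the notation of the
previous section, with $\Gamma$ and $h\in K_0(B\Gamma)$ arbitrary.

\begin{thm}[cf.\ \cite{Gro,Mat,HS}]
Let $c$ be the first Chern class of $L$. Then
\[
   F(t)=\langle\exp(tc),\ch(h)\rangle\qquad\text{for all } t\in\R\, .
\]
\end{thm}

\begin{proof}
Fix $n\ge1$. By Lemma~\ref{diff}, the sequence $(F(k/n))_{k\in\Z}$ has vanishing
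$N$-th differences, so $F$ agrees with a polynomial on $\frac1n\Z$. By the same
lemma, this polynomial agrees with the polynomial
$\langle\exp(tc),\ch(h)\rangle$ on $\Z$, hence everywhere. This proves the formula
for rational $t$.

It remains to see that $F$ is continuous. Given $R>0$, let
$D\subset\prod_{|t|\le R}D_t$ be the $C^*$-algebra generated by the values of the
cocycle $w=(w^t)_{|t|\le R}$. Every word in these values and their adjoints has
the form $(e^{2\pi ita}v_t(g))_t$ with $a\in\R$ and $g\in\Gamma$. Hence
$t\mapsto\tau_t(d_t)$ is continuous for all such words $d$, and therefore for all
$d\in D$. Write $\langle[w],h\rangle=[p]-[q]$ with projections $p$ and $q$ in
matrix algebras over $D$. Then $F(t)=\tau_t(p_t)-\tau_t(q_t)$ is continuous on
$[-R,R]$.
\end{proof}

At $t=0$ the formula says that the canonical trace of $A(h)$ equals the integer
$\langle1,h\rangle$. This is the $K$-theoretic form of Atiyah's $L^2$-index
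theorem \cite{AtL2}. Different topological proofs of this case were given by
Chatterji--Mislin \cite{CM}, using embeddings into acyclic groups, and by
Kaad--Proietti \cite{KP}, using Alexander--Spanier cohomology.

\begin{thebibliography}{99}

\bibitem{AAS} P. Antonini, S. Azzali, G. Skandalis, {\em The Baum--Connes
conjecture localised at the unit element of a discrete group}, Compos. Math.
{\bf 156} (2020), 2536--2559.

\bibitem{ABES} P. Antonini, A. Buss, A. Engel, T. Siebenand, {\em Strong Novikov
conjecture for low degree cohomology and exotic group $C^*$-algebras}, Trans.
Amer. Math. Soc. {\bf 374} (2021), 5071--5093; arXiv:1905.07730v3.

\bibitem{AtK} M. F. Atiyah, {\em $K$-theory}, Benjamin, New York, 1967.

\bibitem{AtL2} M. F. Atiyah, {\em Elliptic operators, discrete groups and von
Neumann algebras}, Ast\'erisque {\bf 32--33} (1976), 43--72.

\bibitem{AW} S. Azzali, C. Wahl, {\em Two-cocycle twists and
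Atiyah--Patodi--Singer index theory}, arXiv:1312.6373.

\bibitem{CM} I. Chatterji, G. Mislin, {\em Atiyah's $L^2$-index theorem},
Enseign. Math. {\bf 49} (2003), 85--93; arXiv:1004.1350.

\bibitem{CGM} A. Connes, M. Gromov, H. Moscovici, {\em Group cohomology with
Lipschitz control and higher signatures}, Geom. Funct. Anal. {\bf 3} (1993), 1--78.

\bibitem{Gro} M. Gromov, {\em K\"ahler hyperbolicity and $L_2$-Hodge theory},
J. Differential Geom. {\bf 33} (1991), 263--292.

\bibitem{Han} B. Hanke, {\em Positive scalar curvature, K-area and
essentialness}, Global Differential Geometry, Springer Proc. Math. {\bf 17}
(2012), 275--302; arXiv:1011.3987.

\bibitem{HS06} B. Hanke, T. Schick, {\em Enlargeability and index theory},
J. Differential Geom. {\bf 74} (2006), 293--320.

\bibitem{HS} B. Hanke, T. Schick, {\em The strong Novikov conjecture for low
degree cohomology}, Geom. Dedicata {\bf 135} (2008), 119--127; arXiv:0705.2578.

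\bibitem{HR} N. Higson, J. Roe, {\em Analytic $K$-homology}, Oxford University
Press, Oxford, 2000.

\bibitem{KP} J. Kaad, V. Proietti, {\em Index theory on the Mi\v{s}\v{c}enko
bundle}, arXiv:1807.05757.

\bibitem{KM} J. Kaminker, J. G. Miller, {\em Homotopy invariance of the analytic
index of signature operators over $C^*$-algebras}, J. Operator Theory {\bf 14}
(1985), 113--127.

\bibitem{Kas} G. Kasparov, {\em Equivariant $KK$-theory and the Novikov
conjecture}, Invent. Math. {\bf 91} (1988), 147--201.

\bibitem{Land} M. Land, {\em The analytical assembly map and index theory},
J. Noncommut. Geom. {\bf 9} (2015), 603--619; arXiv:1306.5657.

\bibitem{Mat} V. Mathai, {\em The Novikov conjecture for low degree cohomology
classes}, Geom. Dedicata {\bf 99} (2003), 1--15.

\bibitem{OAI} OpenAI, {\em A torsion-free counterexample to reduced Baum--Connes
injectivity}, preprint, September 2026, github.com/openai/math.

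\bibitem{Sch} T. Schick, {\em $L^2$-index theorems, $KK$-theory, and
connections}, New York J. Math. {\bf 11} (2005), 387--443.

\end{thebibliography}

\end{document}
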